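\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\bf Percolation of spin clusters in random triangulations coupled with an Ising model: the full phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spin clusters of random planar triangulations coupled with an Ising model, for every coupling $\nu>0$ and every magnetic field $h\in\mathbb R$. In zero field, Albenque and M\'enard proved that an infinite cluster appears at $\nu_c=1+1/\sqrt7$, with exponent $1/4$.

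We construct the infinite volume limit in the whole $(\nu,h)$ plane, determine which spin percolates, and compute the percolation probability in closed form. The antiferromagnetic regime contains a second critical curve, which crosses the axis $h=0$ at $\nu=1-1/\sqrt{19}$. Beyond this curve, the infinite cluster carries the spin \emph{opposite} to the field.

We obtain the percolation exponent at every critical point. It is $1/2$ across the critical lines and $3/2$ in the field direction at their crossing. Near $(\nu_c,0)$ we give an equation of state which contains the exponent $1/4$ and a field exponent $1/10$. We also prove that the cluster volume has tail exponent $1/7$ at all the other critical points, and we establish a law of large numbers for the largest cluster in finite volume. The proofs rest on the gasket decomposition and on a rational curve of degree three. They use no computer algebra.

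\medskip
\noindent{\bf MSC Classification:} 05A15, 05A16, 60C05, 60K35, 82B44
\end{abstract}

\tableofcontents

\section{Introduction}

Bernoulli percolation on random triangulations is well understood. Angel \cite{Angel} proved that the site percolation threshold of the Uniform Infinite Planar Triangulation \cite{AS} is $1/2$. Bernardi, Curien and Miermont \cite{BCM} studied clusters by viewing them as Boltzmann maps, and M\'enard \cite{Men} obtained the exponents $1/2$ for the percolation probability and $1/7$ for the critical cluster volume.

The Ising model on random maps was solved by Boulatov and Kazakov \cite{BK}, and its generating series on triangulations were studied by Bernardi and Bousquet-M\'elou \cite{BBM}. Local limits in zero field were constructed by Albenque, M\'enard and Schaeffer \cite{AMS} and by Chen and Turunen \cite{CT}. With a magnetic field, the recent works of Duits, Hayford and Lee \cite{DHL} and of Tokka \cite{Tok} treat the free energy of tetravalent maps, and \cite{Tok} derives the thermodynamic exponents. They do not consider clusters. Borot, Bouttier and Guitter \cite{BBGc} derived functional equations for loop models with two colours, which include the model studied here, and analysed the critical points in the fully packed case.

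The closest work is that of Albenque and M\'enard \cite{AM}. Their first main theorem states that, in zero field, the root spin cluster of the infinite triangulation is infinite with positive probability exactly when $\nu>\nu_c=1+1/\sqrt7$, and that this probability vanishes like $(\nu-\nu_c)^{1/4}$. To our knowledge, percolation of spin clusters in this model has so far been studied only on the two lines $h=0$ and $\nu=1$.

This paper treats all the values of $\nu$ and $h$. Since the zero field model is critical for percolation when $\nu\leq\nu_c$, it is natural to guess that any positive field makes the positive spins percolate. We prove this for ferromagnetic and weakly antiferromagnetic couplings. We show that it is false for stronger antiferromagnetic couplings, and we find the exact boundary.

\subsection{Models studied in this work}

Our triangulations are planar and rooted, and may have loops and multiple edges. For a triangulation $\mathfrak t$ with spins $\sigma:V(\mathfrak t)\to\{+1,-1\}$, let $m(\mathfrak t,\sigma)$ be the number of monochromatic edges. The other edges are called frustrated. For $\nu>0$ and $h\in\mathbb R$, let $\PP_n^{\nu,h}$ be the law on triangulations of the sphere with $n$ vertices given by
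\[
\PP_n^{\nu,h}(\mathfrak t,\sigma)\ \propto\ \nu^{m(\mathfrak t,\sigma)}\exp\Big(h\sum_{v\in V(\mathfrak t)}\sigma(v)\Big).
\]
The model is ferromagnetic for $\nu>1$ and antiferromagnetic for $\nu<1$. The \emph{clusters} are the connected components of the graph of monochromatic edges, and $\mathfrak C$ is the cluster of the root vertex. We usually drop $\nu$ and $h$ from the notation.

\subsection{Main results}

\paragraph{Phase diagram.}
For $d\in(-1,1)$, let $b$ be the positive root of $b(3+2b+d^2)=2$, and set
\begin{equation}\label{eq:nustar}
e^{2h}=\Big(\frac{1+d}{1-d}\Big)^{4}\,\frac{4+b(1-d)(3-d)}{4+b(1+d)(3+d)},\qquad
\nu_\star(h)=1-\frac{b}{\sqrt{14/b-16-12b-4b^2-2b^3}}.
\end{equation}
We will see that this defines an even analytic function $\nu_\star$ on $\mathbb R$, which increases on $[0,\infty)$ from
\[
\nu_\star(0)=1-\frac1{\sqrt{19}}\approx0.7706\qquad\text{to}\qquad \nu_\star(\infty)=1-\frac{\sqrt2-1}{2\sqrt3}\approx0.8804 .
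\]
The \emph{critical set} is $\cC=\{h=0,\ \nu\leq\nu_c\}\cup\{\nu=\nu_\star(h)\}$, see Figure~\ref{fig:phase}.

\begin{theo}\label{th:phase}
For every $\nu>0$ and $h\in\mathbb R$, the laws $\PP^{\nu,h}_n$ converge for the local topology to a law $\PP^{\nu,h}_\infty$ on one-ended infinite triangulations with spins. The following holds $\PP^{\nu,h}_\infty$-almost surely.
\begin{itemize}
\item If $(\nu,h)\in\cC$, all clusters are finite.
\item If $h\neq0$ and $\nu>\nu_\star(h)$, there is exactly one infinite cluster, and its spin is the sign of $h$.
\item If $h\neq0$ and $\nu<\nu_\star(h)$, there is exactly one infinite cluster, and its spin is the sign of $-h$.
\item If $h=0$ and $\nu>\nu_c$, there is exactly one infinite cluster. Its spin is uniformly distributed.
\end{itemize}
\end{theo}

As in \cite{AMS}, we call the limit the Infinite Ising Planar Triangulation (IIPT). The magnetization $M(\nu,h)=\EE_\infty[\sigma(\text{root vertex})]$ always has the sign of $h$, by \eqref{eq:M} below. In the third case, it is therefore the minority spin that percolates, however strong the field is.

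\begin{figure}[t]
\centering
\begin{tikzpicture}[x=7.5cm,y=0.45cm]
\draw (0.35,-4.76) rectangle (1.75,4.76);
\draw[very thick] (0.35,0)--(1.378,0);
\draw[very thick,dashed] (1.378,0)--(1.75,0);
\draw[very thick] plot[smooth] coordinates {(0.862,-4.76)(0.842,-3.24)(0.814,-2.02)(0.789,-1.13)(0.773,-0.37)(0.771,0)(0.773,0.37)(0.789,1.13)(0.814,2.02)(0.842,3.24)(0.862,4.76)};
\fill (1.378,0) circle (2.5pt) node[below] {$\nu_c$};
\node at (1.3,2.6) {$+$ percolates};\node at (1.3,-2.6) {$-$ percolates};
\node at (0.57,2.6) {$-$ percolates};\node at (0.57,-2.6) {$+$ percolates};
\node[right] at (0.85,4) {$\nu_\star(h)$};
\node[left] at (0.35,0) {$h=0$};\node[right] at (1.75,0) {$\nu$};
\end{tikzpicture}
\caption{\label{fig:phase}The phase diagram. The solid lines form the critical set $\cC$. On the dashed line the spin of the infinite cluster is random.}
\end{figure}

\paragraph{Percolation probability.}
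Let
\[
\theta_\pm(\nu,h)=\PP^{\nu,h}_\infty\big(|V(\mathfrak C)|=\infty\ \big|\ \text{both ends of the root edge have spin }\pm\big),
\]
so that $\theta_-(\nu,h)=\theta_+(\nu,-h)$. The quantity computed in \cite{AM} is $\theta_+(\nu,0)$. Consider the surface
\[
\cS=\big\{(b,d,z)\in\mathbb R\times(-1,1)^2:\ 1+2b+z^2>0,\quad 2z+bd(3+2b+z^2)=0\big\},
\]
and define on it
\begin{align}
\lambda&=\sqrt{(1+b)^2+(z+bd)^2+(2+b)(1+z^2-2dz)},\label{eq:lambda}\\
L&=\frac14\Big(d-2z+\min_{w>1}\Big[w+\frac{(1+d)(1-z)^2}{2(w-1)}+\frac{(1-d)(1+z)^2}{2(w+1)}\Big]\Big).\notag
\end{align}

\begin{theo}\label{th:formula}
For every $\nu>0$ and $h\neq0$ there is a unique $(b,d,z)\in\cS$ such that
\begin{equation}\label{eq:Ups}
\nu=1-\frac b\lambda,\qquad e^{2h}=\frac{(1+d)(1-z)^3\big(4+b(1-d)(3+z)\big)}{(1-d)(1+z)^3\big(4+b(1+d)(3-z)\big)},
\end{equation}
and, with $t_+=\max(t,0)$,
\begin{equation}\label{eq:theta}
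\theta_+(\nu,h)=\frac2{1+d}\,\sqrt{\frac{L\,(d+z)_+}{1-z^2}}\ \frac{\lambda-b-z+(1+b)d-L}{\lambda-\frac14(1-d)(3+4b+z^2)}.
\end{equation}
For $h=0$ and $\nu>\nu_c$, let $z\in(0,1)$ solve $\nu=1+\dfrac{(1+z^2)^{3/2}}{(1-z^2)\sqrt{7-z^2}}$, and put $b=-\dfrac{1+z^2}2$ and $d=\dfrac{2z}{1+z^2}$. Then
\[
\lambda=\frac{(1-z^2)\sqrt{7-z^2}}{2\sqrt{1+z^2}},\qquad L=\frac{(3-z^2)^{3/2}}{8\sqrt{1+z^2}}-\frac{z^3}{2(1+z^2)},
\]
and
\begin{equation}\label{eq:theta0}
\theta_+(\nu,0)=\sqrt{\frac{L\,(d+z)}{1-z^2}}\ \frac{\lambda-b-z+(1+b)d-L}{\lambda-\frac14(1-d^2)(1-z^2)}.
\end{equation}
\end{theo}

Albenque and M\'enard asked for a simpler form of their expression for $\theta_+(\nu,0)$, and \eqref{eq:theta0} provides one. The case $\nu=1$ is discussed in Remark~\ref{rem:Bernoulli}.

\paragraph{Critical exponents.}

\begin{theo}\label{th:expo}
\begin{enumerate}
\item[(i)] Let $(\nu_0,h_0)\in\cC\setminus\{(\nu_c,0)\}$. There is $C>0$ such that, as $(\nu,h)\to(\nu_0,h_0)$,
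\[
\theta_+(\nu,h)=(C+o(1))\,\big[h\,(\nu-\nu_\star(h))\big]_+^{1/2}.
\]
Moreover $\theta_-(\nu_\star(0),h)\sim C'h^{3/2}$ as $h\downarrow0$, for some $C'>0$.
\item[(ii)] Put $\tau=\frac{7\sqrt7}9(\nu-\nu_c)$ and let $y$ be the largest real root of $h=\frac{12}5\,y\,(2y^2-\tau)^2$. As $(\nu,h)\to(\nu_c,0)$ with $h>0$,
\[
\theta_+(\nu,h)\sim C_0\sqrt y,\qquad M(\nu,h)\sim\frac{28}{15}\,y,\qquad\text{where }C_0=\Big(\frac{9\sqrt3}2\Big)^{1/2}\,\frac{4\sqrt7+4-3\sqrt3}{4\sqrt7-2}.
\]
In particular $\theta_+(\nu_c,h)\sim C_0(5h/48)^{1/10}$ as $h\downarrow0$. In zero field, $\theta_+(\nu,0)\sim\frac12C_0(\tau/2)^{1/4}$ as $\nu\downarrow\nu_c$.
\end{enumerate}
\end{theo}

The last statement is the asymptotic of \cite[Theorem 1.1]{AM}, with the same constant $\frac12C_0(7\sqrt7/18)^{1/4}\approx1.5376$. The question is raised in \cite{AM} of how the exponent $1/4$ compares with the magnetization exponent $1/8$ of the square lattice. Part (ii) shows that these exponents belong to different observables. The magnetization has the exponents $1/2$ and $1/5$ found in \cite{BK}, and $\theta_+$ is asymptotically proportional to $\sqrt M$.

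\paragraph{Cluster volume.}
The next result extends to the new critical curve the exponent found in \cite{AM} for $h=0$ and $\nu<\nu_c$. At $(\nu_c,0)$ the exponent is $1/11$, by \cite{AM}.

\begin{theo}\label{th:tail}
Let $(\nu,h)\in\cC\setminus\{(\nu_c,0)\}$. Conditionally on both ends of the root edge having a given spin, $\PP_\infty(|V(\mathfrak C)|>n)\sim Cn^{-1/7}$ for some $C>0$.
\end{theo}

In finite volume, \cite{AM} shows that the expected size of $\mathfrak C$ is linear when $h=0$ and $\nu>\nu_c$. We prove a law of large numbers.

\begin{theo}\label{th:giant}
Let $V_1\geq V_2$ be the numbers of vertices of the two largest clusters under $\PP^{\nu,h}_n$. Then $V_1/n\to\rho(\nu,h)$ and $V_2/n\to0$ in probability. The function $\rho$ is even in $h$ and vanishes on $\cC$. When $\theta_+(\nu,h)>0$, it is given in the notation of Theorem~\ref{th:formula} by
\[
\rho(\nu,h)=\sqrt{\frac{d+z}{L\,(1-z^2)}}\ \Big(\frac1{1-z}+\frac{e^{-2h}}{1+z}\Big)^{-1}.
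\]
\end{theo}

\subsection{General strategy and organization of the paper}

\paragraph{Gasket decomposition.}
As in \cite{BBGc,BCM,AM}, the clusters of each spin are Boltzmann maps whose face weights involve the generating series of the other spin. Section~\ref{sec:prelim} recalls this, and proves by a substitution argument that the series have a single dominant singularity.

\paragraph{Enumerative results.}
In Section~\ref{sec:enum} we glue the two disk functions into one function $Y$ on a three-sheeted sphere with projection $s$. Such curves are familiar from matrix models \cite{Kos,BGS}, and our formulas for their derivatives are instances of the variational formulas of \cite{EO}. At the radius of convergence, $s$ and $Y$ have a common critical point $z$. We use positivity and continuity to select the right solution of the resulting equations.

\paragraph{Infinite volume setting.}
Section~\ref{sec:IIPT} shows that the sign of $s''(z)$ decides which spin percolates. We express the probability that the cluster is finite through maps of the cylinder, an idea taken from \cite{AM}. Instead of evaluating the resulting integral, we identify the complementary probability with the residue of a simple pole. The same identity gives the local limit, through a peeling exploration as in \cite{Budd,BuddOn}. Section~\ref{sec:giant} deals with finite volume.

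\subsection{Perspectives}

The reversed phase has the following heuristic explanation. When $\nu\to0$, each triangle has a single monochromatic edge, and the model becomes bond percolation with parameter $1/2$ on a general map and its dual, see \cite[Section 2.1]{BBGc}. A positive field favours maps with many vertices and few faces. These are close to trees, so it is the dual which percolates. We do not know how the curve $\nu_\star$ changes if loops or multiple edges are forbidden, and we do not address the metric scaling limits conjectured in \cite{AM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triangulations with a boundary}\label{sec:defs}

Give weight $u_\pm=ue^{\pm h}$ to each vertex of spin $\pm$, and weight $\nu^{-1}$ to each frustrated edge. For $l\geq1$ and $\eps\in\{+,-\}$, a \emph{disk of type $(\eps,l)$} is a map with spins whose root face, not necessarily simple, has degree $l$ and only vertices of spin $\eps$, and whose other faces are triangles. In a disk there are as many frustrated edges as bichromatic triangles. Let $W_\eps^{(l)}=W^{(l)}_\eps(u)$ be the total weight of these disks, and set
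\[
W^{(0)}_\eps=u_\eps,\qquad W_\eps(x)=\sum_{l\geq0}W_\eps^{(l)}x^{-l-1}.
\]
We write $\PP_n^{(\eps,l)}$ for the law proportional to the weight on disks of type $(\eps,l)$ with $n$ vertices.

We use two standard bijections, for $n\geq3$. Gluing the two boundary edges maps $\PP_n^{(\eps,2)}$ to $\PP_n$ conditioned on both ends of the root edge having spin $\eps$. Erasing the boundary loop and then gluing maps disks of type $(\eps,1)$ to triangulations of the sphere with root vertex of spin $\eps$. The second operation multiplies the weight by $\nu$ if the resulting root edge is frustrated, and preserves it otherwise.

\subsection{Background on Boltzmann maps}

Let $v>0$ and let $(q_k)_{k\geq1}$ be nonnegative with $q_3>0$. Give weight $v$ to vertices and $q_k$ to faces of degree $k$. Let $W^{(l)}$ be the total weight of the maps with an unweighted root face of degree $l$, with $W^{(0)}=v$. Put $W(x)=\sum_lW^{(l)}x^{-l-1}$ and $U(x)=\sum_kq_kx^{k-1}$. The following facts are classical. See \cite{BDG,Mie,Budd} and \cite[Section 4]{BCM} for \eqref{eq:BDG} and the pointed function, and \cite[Section 6]{BBGb}, \cite[Chapter 3]{Eyn} and \cite[Appendix A]{AM} for the other formulas.

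\begin{prop}\label{prop:Bol}
Assume $W^{(2)}<\infty$. Then all the $W^{(l)}$ are finite, and there are $R,S>0$, given by power series in $v$ and the $q_k$ with nonnegative coefficients, with the following properties. Set
\[
x(\zeta)=S+\sqrt R\,(\zeta+\zeta^{-1}),\qquad c=S+2\sqrt R,\qquad c'=S-2\sqrt R,
\]
and $\br f_j=[\zeta^j]f(x(\zeta))$, computed term by term for a power series $f$. Then $(W^{(l)})^{1/l}\to c$, and
\begin{gather}
\br U_0=S,\qquad v+\sqrt R\,\br U_1=R,\qquad \Lambda:=\br{U'}_0+\br{U'}_1\leq1,\label{eq:BDG}\\
W(x(\zeta))=\sum_{j\geq1}\br{x-U}_j\,\zeta^{-j}\quad\text{for }|\zeta|>1,\label{eq:disk}\\
\partial_vW^{(l)}=\br{x^l}_0,\qquad k\,\partial_{q_k}W^{(l)}=\sum_{j\geq1}j\,\br{x^k}_j\br{x^l}_j.\label{eq:cyl}
\end{gather}
Finally, if each rooted map $\mathfrak m$ is counted with its weight times $|V(\mathfrak m)|(|V(\mathfrak m)|-1)/(2|E(\mathfrak m)|)$, the total is $v^2\log(R/v)$.
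\end{prop}

Put $\Lambda'=\br{U'}_0-\br{U'}_1$, so that $1-\Lambda'\geq4q_3\sqrt R$. Since $j\br f_j=\sqrt R(\br{f'}_{j-1}-\br{f'}_{j+1})$, telescoping in \eqref{eq:disk} gives
\begin{equation}\label{eq:edge}
\partial_\zeta W(x(\zeta))\big|_{\zeta=1}=-\sqrt R\,(1-\Lambda),\qquad \partial_\zeta W(x(\zeta))\big|_{\zeta=-1}=-\sqrt R\,(1-\Lambda').
\end{equation}
When $\Lambda<1$, differentiating the two equations in \eqref{eq:BDG} and taking their sum and difference gives
\begin{equation}\label{eq:dv}
\partial_vc=\frac1{\sqrt R\,(1-\Lambda)},\qquad\partial_vc'=\frac{-1}{\sqrt R\,(1-\Lambda')}.
\end{equation}

\subsection{Gasket decomposition}

We recall the decomposition of \cite{BBGc}, see also \cite[Section 4.2]{AM}. Consider the cluster of the boundary in a disk of type $(\eps,l)$. An inner face of degree $k$ of this cluster is either a monochromatic triangle, or is filled by a \emph{necklace} of $k+j$ bichromatic triangles surrounding a disk of type $(-\eps,j)$, with $j\geq0$. There are $\binom{k+j-1}{k-1}$ such necklaces. Hence $W_\eps^{(l)}$ is the series $W^{(l)}$ of Proposition~\ref{prop:Bol} for $v=u_\eps$ and
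\begin{equation}\label{eq:q}
q^\eps_k=\mathbf 1_{k=3}+\sum_{j\geq0}\binom{k+j-1}{k-1}\nu^{-k-j}W^{(j)}_{-\eps},\qquad\text{that is}\qquad U_\eps(x)=x^2+W_{-\eps}(\nu-x).
\end{equation}
We index by $\eps$ the quantities $R,S,c,c',\Lambda,\Lambda'$ of this weight sequence. Removing the root edge gives Tutte's equation, for $l\geq1$:
\begin{equation}\label{eq:Tutte}
W_\eps^{(l)}=\sum_{k\geq1}q_k^\eps\,W_\eps^{(l+k-2)}+\sum_{i=0}^{l-2}W_\eps^{(i)}W_\eps^{(l-2-i)}.
\end{equation}
In particular, coefficientwise in $u$ and for $l\geq1$,
\begin{equation}\label{eq:mono}
W_\eps^{(l+1)}\leq W_\eps^{(l)},\qquad u_\eps W_\eps^{(l)}\leq W_\eps^{(l+2)}.
\end{equation}

\begin{lemm}\label{lem:uc}
The series $W_\eps^{(l)}$, $l\geq1$, have a common radius of convergence $u_c\in(0,\infty)$, at which they are finite. The function $\log u_c$ is Lipschitz in $(\log\nu,h)$. For $0<u<u_c$ we have $c_++c_-<\nu$ and $\Lambda_\pm<1$.
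\end{lemm}

\begin{proof}
By \eqref{eq:q}, \eqref{eq:Tutte} and \eqref{eq:mono}, the series converge simultaneously. The number of disks with $n$ vertices grows exponentially and they have $O(n)$ edges, which gives $0<u_c<\infty$ and the Lipschitz property. Let $u<u_c$. By \eqref{eq:Tutte}, the radius of convergence of $U_+$ is at least $c_+$, and by \eqref{eq:q} it equals $\nu-c_-$. So $c_++c_-\leq\nu$. This inequality and $\Lambda_\pm\leq1$ are strict because their left sides increase strictly with $u$. Finally $W_\eps^{(l)}\leq u_\eps\br{x^l}_0\leq u_\eps\nu^l$, and we let $u\uparrow u_c$.
\end{proof}

\subsection{Uniqueness of the dominant singularity}

\begin{lemm}\label{lem:aper}
The series $W^{(l)}_\eps$ is analytic at every $u_0\neq u_c$ with $|u_0|=u_c$. The same holds if each disk is counted with an extra factor $N$ or $N(N-1)$, where $N$ is the number of vertices in its boundary cluster.
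\end{lemm}

\begin{proof}
The two triangles around an inner vertex of degree $2$ form a digon, which we call a bubble. Two bubbles cannot share a triangle, and a chain of adjacent bubbles cannot close up, since in either case the map would have no root face. We can therefore collapse all the bubbles of a disk $\mathfrak t$ into edges at once, and obtain a disk $\mathfrak t^\circ$. The preimages of $\mathfrak t^\circ$ are obtained by replacing each edge by a possibly empty chain of bubbles, with one constraint: at each inner vertex of degree $2$ of $\mathfrak t^\circ$, the two chains are not both empty.

A bubble on an edge $e$ has weight $\beta_eu$, where $\beta_e>0$ depends only on the spins of the ends of $e$. The total weight of the preimages is thus the weight of $\mathfrak t^\circ$ times a product of at least $(|V(\mathfrak t^\circ)|-1)/2$ factors of the form
\[
(1-\beta_eu)^{-1}\qquad\text{or}\qquad(1-\beta_eu)^{-1}(1-\beta_{e'}u)^{-1}-1 .
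\]
These factors belong to a finite list. They are finite at $u_c$ by Lemma~\ref{lem:uc}, and they have positive coefficients of $u$ and $u^2$. So there is $t<1$ such that, near $u_0$, the modulus of each factor is at most $t$ times its value at $u_c$. The sum over $\mathfrak t^\circ$ then converges normally in a neighbourhood of $u_0$.

If each vertex of the boundary cluster has an extra weight $g$, the same argument gives analyticity in $(u,g)$ near $(u_0,1)$, because bubbles do not change the connections between the other vertices. Differentiating in $g$ gives the second claim.
\end{proof}

\section{Enumerative results}\label{sec:enum}

\subsection{Rational parametrization}

Let $\pp=(\gamma,a,\alpha_+,\alpha_-)$ be real, with $\gamma,\alpha_\pm>0$. Put $b=(1-\nu)/(2\gamma)$ and $K=1+b$, and define
\begin{align}
s(w)&=\gamma\Big(a+w+\frac{\alpha_+}{w-1}+\frac{\alpha_-}{w+1}\Big),\qquad x_\pm(w)=\frac\nu2\mp s(w),\label{eq:s}\\
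Y(w)&=\gamma^2\Big(\frac{\alpha_+^2}{(w-1)^2}+\frac{\alpha_+(2K+2a+\alpha_-)}{w-1}+\frac{\alpha_-^2}{(w+1)^2}-\frac{\alpha_-(2K-2a+\alpha_+)}{w+1}\Big).\notag
\end{align}
Thus $Y$ is the sum of the principal parts of $x_+^2-x_+$ at $1$ and of $x_-^2-x_-$ at $-1$. Expanding two orders further, we find as $w\to\pm1$
\begin{equation}\label{eq:expand}
Y+x_\pm-x_\pm^2=\frac14-F_\pm+\frac{G_\pm}{x_\pm}+O(x_\pm^{-2}),
\end{equation}
where
\[
F_\pm=\gamma^2\big((K\pm a)^2+2K\alpha_\mp+2\alpha_\pm\big),\qquad G_\pm=\gamma^3\alpha_\pm\big(2(K\pm a)-b\alpha_\mp\big).
\]
We also record that
\begin{equation}\label{eq:Yprime}
s'=\gamma(1-\Sigma),\qquad Y'=-2\gamma^2\big((K-\Sigma)\,d+a\Sigma+w\Sigma^2\big),
\end{equation}
where $\Sigma(w)=\frac{\alpha_+}{(1-w)^2}+\frac{\alpha_-}{(1+w)^2}$ and $d(w)=\frac{\alpha_+}{(1-w)^2}-\frac{\alpha_-}{(1+w)^2}$.

\begin{prop}\label{prop:curve}
For $0<u<u_c$ there is $\pp$ such that
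\begin{equation}\label{eq:param}
W_\pm(x_\pm(w))=Y(w)+x_\pm(w)-x_\pm(w)^2\quad\text{for $w$ near }\pm1,
\end{equation}
and hence $F_\pm=1/4$ and $G_\pm=u_\pm$. The function $s$ has four simple critical points
\[
w_{--}<-1<w_-<w_+<1<w_{++},
\]
with $x_\pm(w_\pm)=c_\pm$ and $x_\pm(w_{\pm\pm})=c'_\pm$. Moreover
\begin{equation}\label{eq:sign}
\begin{aligned}
Y'(w_\pm)&=\mp(1-\Lambda_\pm)\big(\tfrac12\sqrt{R_\pm}\,|s''(w_\pm)|\big)^{1/2},\\
|Y'(w_{\pm\pm})|&=(1-\Lambda'_\pm)\big(\tfrac12\sqrt{R_\pm}\,|s''(w_{\pm\pm})|\big)^{1/2}.
\end{aligned}
\end{equation}
For any $u\leq u_c$, at most one $\pp$ satisfies \eqref{eq:param}.
\end{prop}

\begin{proof}
Let $I_\pm$ be the interval of those $s$ for which $x_\pm=\nu/2\mp s$ lies in $[c'_\pm,c_\pm]$. By Lemma~\ref{lem:uc}, $I_+$ lies strictly to the right of $I_-$, and $U_\pm$ is analytic near $[c'_\pm,c_\pm]$. Equations \eqref{eq:BDG}, \eqref{eq:disk} and \eqref{eq:q} give, on this cut,
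\begin{equation}\label{eq:RH}
W_\pm(x+i0)+W_\pm(x-i0)+W_\mp(\nu-x)=x-x^2 .
\end{equation}
Take three copies of the $s$-sphere: sheet $+$ slit along $I_+$, sheet $-$ slit along $I_-$, and sheet $0$ slit along both. Glue them crosswise along the slits. The resulting surface has genus $0$ by the Riemann--Hurwitz formula. Let $w$ be the coordinate which sends the points at infinity of the sheets $+,-,0$ to $1,-1,\infty$. Then $s$ has the form \eqref{eq:s}, and $\pp$ is real because complex conjugation lifts to $w\mapsto\bar w$.

As $w$ decreases along the real line, $s$ goes down sheet $0$ from $+\infty$ to the right end of $I_+$, and then up sheet $+$ through infinity to the left end of $I_+$. It next goes down sheet $0$ to the right end of $I_-$, up sheet $-$ through infinity to the left end of $I_-$, and down sheet $0$ to $-\infty$. This gives $\gamma,\alpha_\pm>0$ and the description of the critical points.

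Consider the function equal to $W_\pm(x_\pm)+x_\pm^2-x_\pm$ on sheet $\pm$, and to $-W_+(x_+)-W_-(x_-)$ on sheet $0$. By \eqref{eq:RH} it is meromorphic on the surface. It vanishes at $w=\infty$ and has the same principal parts as $Y$, so it equals $Y$. This is \eqref{eq:param}. At the branch points of $I_\pm$, both $w$ and the variable $\zeta$ of Proposition~\ref{prop:Bol} are local coordinates, and
\begin{equation}\label{eq:zetaw}
|\mathrm d\zeta/\mathrm dw|^2=|s''|/(2\sqrt{R_\pm}).
\end{equation}
So \eqref{eq:sign} follows from \eqref{eq:edge}.

For uniqueness, note that $Y$ is not a rational function of $s$, since it is finite at $\infty$ and infinite at $1$. As $s$ has prime degree, the map $w\mapsto(s,Y)$ is birational onto its image. Two solutions of \eqref{eq:param} therefore differ by a M\"obius map. It fixes $1$, and it fixes $\infty$, the only pole of $s$ where $Y$ is finite. So it also fixes $-1$, and is the identity.
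\end{proof}

We write $\xi_\pm(x)$ for the inverse of $x_\pm(w)$ on sheet $\pm$. It is holomorphic outside $[c'_\pm,c_\pm]$ and tends to $\pm1$ at infinity.

\subsection{Critical points of the parametrization}

A dot denotes a first order variation at fixed $w$. If $\dot\nu=\dot F_\pm=0$, then
\begin{equation}\label{eq:var}
\dot Y\,s'-\dot s\,Y'=\frac{\dot G_+}{w-1}-\frac{\dot G_-}{w+1}.
\end{equation}
Indeed, the left side is $s'$ times the variation of $Y$ at fixed $s$. By \eqref{eq:expand} it has simple poles at $\pm1$ with the stated residues. It has no other pole, and it vanishes at infinity.

Suppose that $s$ has four distinct critical points and that $Y'$ vanishes at none of them. If also $\dot G_\pm=0$, then \eqref{eq:var} shows that $\dot s$ has four zeros. Its numerator has degree at most $3$, so $\dot\pp=0$. Under this assumption, the map $\pp\mapsto(F_\pm,G_\pm)$ is therefore locally invertible. For the variation with respect to $u$, the right side of \eqref{eq:var} is
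\[
\omega(w)=\frac{e^h}{w-1}-\frac{e^{-h}}{w+1}.
\]

\begin{prop}\label{prop:cusp}
The parameter $\pp$ is analytic and algebraic in $u\in(0,u_c)$. It extends continuously in $(\nu,h,u)$ to $0<u\leq u_c$, with $\gamma,\alpha_\pm>0$. The derivatives $\partial_uW_\eps^{(l)}$ are bounded as $u\uparrow u_c$. At $u=u_c$ we have $-1<w_-\leq w_+<1$ and $Y'(w_{\pm\pm})\neq0$, and $Y'$ vanishes at one at least of the points $w_\pm$.
\end{prop}

\begin{proof}
Let $(\nu,h)$ stay in a compact set, and let $u<u_c$ stay away from $0$. The critical values of $s$ lie in $[-3\nu/2,3\nu/2]$. Since $s(w_{++})\geq\gamma(a+1)$ and $s(w_{--})\leq\gamma(a-1)$, we get $\gamma(1+|a|)\leq3\nu/2$. The equation $\Sigma(w_+)=1$ gives $\alpha_\pm\leq4$. Then $u_\pm=G_\pm\leq C\gamma^2\alpha_\pm$, so $\gamma$ and $\alpha_\pm$ are bounded below. Thus $\pp$ stays in a compact set of parameters.

By \eqref{eq:param}, each $W_\eps^{(l)}$ is a continuous function of $(\nu,\pp)$. Compactness and uniqueness show that $\pp$ is continuous for $u<u_c$. By \eqref{eq:sign} and local invertibility, it is analytic and algebraic in $u$. Equation \eqref{eq:var} now gives
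\begin{equation}\label{eq:du}
\partial_uW_\eps(x)=(\omega/s')(\xi_\eps(x)),
\end{equation}
so $\partial_uW_\eps^{(l)}$ is bounded, locally uniformly in $(\nu,h)$. The series $W_\eps^{(l)}$ therefore converge locally uniformly up to $u=u_c$, and are continuous there. Compactness and uniqueness give the continuous extension of $\pp$.

Equations \eqref{eq:param} and \eqref{eq:sign} pass to the limit, and they give $Y'(w_{\pm\pm})\neq0$. If $w_-=w_+$, the opposite signs in \eqref{eq:sign} force $Y'(w_\pm)=0$. If $w_-<w_+$ and $Y'$ vanished at neither point, then $\pp$ and the $W_\eps^{(l)}$ would be analytic at $u_c$, contradicting Pringsheim's theorem.
\end{proof}

Unless stated otherwise, all quantities are evaluated at $u=u_c$ from now on. We call \emph{cusp} a common zero of $s'$ and $Y'$ in $(-1,1)$. By continuity the description of the sheets remains valid at $u_c$, except that $I_+$ and $I_-$ share an endpoint when $w_-=w_+$.

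\subsection{The critical surface}

Let $z$ be a cusp, and put $d=d(z)\in(-1,1)$ and $\mu=1+2b+z^2$. By \eqref{eq:Yprime},
\begin{equation}\label{eq:cuspeq}
\alpha_\pm=\tfrac12(1\pm d)(1\mp z)^2,\qquad a=-z-bd,\qquad s''(z)=-2\gamma\,\frac{d+z}{1-z^2}.
\end{equation}
The function $s'$ is strictly concave on $(-1,1)$. So $z=w_+>w_-$ if $d+z>0$, while $z=w_-<w_+$ if $d+z<0$, and $z=w_+=w_-$ if $d+z=0$. In the last case $d'(z)=2$, and \eqref{eq:Yprime} gives
\begin{equation}\label{eq:Ysecond}
Y''(z)=-2\gamma^2(1+2b).
\end{equation}

The equation $F_+=F_-$ reads $2Ka=b(\alpha_+-\alpha_-)$. After substituting \eqref{eq:cuspeq}, it becomes
\begin{equation}\label{eq:surf}
2z+bd(\mu+2)=0,
\end{equation}
which is the equation of $\cS$. It implies $\alpha_+-\alpha_-=Kd\mu$ and $a=bd\mu/2$. The equation $F_++F_-=1/2$ reads $\gamma=1/(2\lambda)$, with $\lambda$ as in \eqref{eq:lambda}, so that $\nu=1-b/\lambda$. Finally, the equations $G_\pm=u_\pm$ give
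\begin{equation}\label{eq:upm}
u_\pm=\frac{\gamma^3}4(1\pm d)(1\mp z)^3\big(4+b(1\mp d)(3\pm z)\big),\qquad u_+-u_-=\gamma^3d\mu^2(2+b+bdz).
\end{equation}
For the last identity, write $G_+-G_-=\gamma^3d\mu\,(2K^2+b(\alpha_++\alpha_-))$, then use $2K^2+b(1+z^2)=(2+b)\mu-2z^2$ and \eqref{eq:surf}. Every cusp thus satisfies \eqref{eq:Ups}.

\begin{lemm}\label{lem:two}
If there are two distinct cusps, then $h=0$.
\end{lemm}

\begin{proof}
Put $t=(w_++w_-)/2$, $P=1-t^2$ and $T=1-w_+w_-$, so that $P<T<2P$. The two linear equations $\Sigma(w_\pm)=1$ give $\alpha_\pm=(2-T\mp2t)^2(1\pm t)/(2T)$. It follows that
\[
d(w_+)-d(w_-)=\frac{2P}T(w_+-w_-),\quad d(w_+)+d(w_-)=-2t\,\frac{2P-T}T,\quad\alpha_+-\alpha_-=-t\,\frac{4P-T^2}T.
\]
Subtracting and adding the equations $a+w_\pm+b\,d(w_\pm)=0$ yields $b=-T/(2P)>-1$ and $a=-t(1+K)$. The equation $2Ka=b(\alpha_+-\alpha_-)$ becomes
\[
-2K(1+K)\,t=t\,\frac{4P-T^2}{2P}.
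\]
Since $K>0$ and $T^2<4P$, we get $t=0$. Then $a=0$ and $\alpha_+=\alpha_-$, so $u_+=u_-$.
\end{proof}

\begin{prop}\label{prop:surface}
\begin{enumerate}
\item[(i)] If $h\neq0$, there is one cusp, and $(b,d,z)$ is the unique point of $\cS$ satisfying \eqref{eq:Ups}. It depends continuously on $(\nu,h)$, and $d$ has the sign of $h$.
\item[(ii)] If $h=0$ and $\nu\leq\nu_c$, there is one cusp, with $z=d=0$ and $b\geq-1/2$. Equality holds only for $\nu=\nu_c$.
\item[(iii)] If $h=0$ and $\nu>\nu_c$, there are two cusps, $(b,d,z)$ and $(b,-d,-z)$, where $b,d,z$ are as in Theorem~\ref{th:formula}.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By symmetry we may take $h>0$. By Lemma~\ref{lem:two} the cusp is unique, so the map $\Gamma:(\nu,h)\mapsto(b,d,z)$ is continuous on $(0,\infty)^2$. By \eqref{eq:upm}, neither $d$ nor $\mu$ vanishes. At $\nu=1$ we have $b=z=0$, $\mu=1$ and $d>0$. Hence $\Gamma$ takes its values in $\cS_+=\cS\cap\{d>0\}$. Denote by $\Upsilon$ the map $(b,d,z)\mapsto(\nu,h)$ given by \eqref{eq:Ups}. Then $\Upsilon\circ\Gamma$ is the identity, and it remains to prove that $\Gamma$ is onto $\cS_+$.

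On $\cS$ we have $b>-1$ and $bdz=-2z^2/(\mu+2)>-1$. As a quadratic equation in $z$, \eqref{eq:surf} has roots with product $3+2b>1$. So $\cS$ is an analytic graph over an open set of the $(b,d)$ plane. For fixed $b>-1$, $|z|$ is nondecreasing in $d>0$, and the admissible values of $d>0$ form an interval. It contains all small $d$ if $b\geq-1/2$, and all $d$ close to $1$ if $b<-1/2$. Thus $\cS_+$ is a connected surface.

We next check that $\Upsilon(\cS_+)\subset(0,\infty)^2$. We have $\lambda>1+b$, so $\nu>0$. Since $2+b+bdz>0$, the expressions \eqref{eq:upm} satisfy $u_+>u_-$. Clearly $u_->0$ if $b\geq0$. If $b<0$, then $z>0$, $b>-(1+z^2)/2$ and $bd>-z$, so
\[
4+b(1+d)(3-z)>4-\tfrac12(1+z)^2(3-z)>0,
\]
and again $u_->0$.

The image of $\Gamma$ is open in $\cS_+$ by invariance of domain. It is also closed, being the set of fixed points of the continuous map $\Gamma\circ\Upsilon:\cS_+\to\cS_+$. So it is all of $\cS_+$.

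(ii) and (iii). When $h=0$, uniqueness of $\pp$ and the spin symmetry give $a=0$ and $\alpha_+=\alpha_-$. So the set of cusps is symmetric, and each cusp has $d\mu=0$. Letting $h\downarrow0$, we obtain a cusp with $d\geq0$ and $\mu\geq0$. If $d=0$, then $z=w_\pm=0$ and $b\geq-1/2$. In this case $\nu=1-b/\sqrt{b^2+3b+3}$, which decreases from $\nu_c$ to $0$ on $[-1/2,\infty)$. If $d>0$, then $\mu=0$, and \eqref{eq:surf} gives $z=-bd>0$. This yields the expressions of $b$, $d$, $\lambda$ and $\nu$ in Theorem~\ref{th:formula}, and $\nu$ increases from $\nu_c$ to $\infty$ for $z\in(0,1)$.
\end{proof}

\begin{prop}\label{prop:lines}
The function $\nu_\star$ has the properties stated after \eqref{eq:nustar}, and $\nu_\star''(0)>0$. For $h\neq0$, the sign of $d+z$ is that of $h(\nu-\nu_\star(h))$. Near any point of $\cC\setminus\{(\nu_c,0)\}$, the coordinates $b,d,z$ are analytic in $(\nu,h)$, and $d+z$ is the product of $h(\nu-\nu_\star(h))$ and a positive analytic function.
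\end{prop}

\begin{proof}
By \eqref{eq:surf} we have $d+z=df/2$, where $f=2-b(3+2b+z^2)$. On the curve $\{f=0\}$ of $\cS$ we have $z=-d$ and $b(3+2b+d^2)=2$. So $b$ decreases from $1/2$ to $\sqrt2-1$ as $d^2$ goes from $0$ to $1$, with nonzero derivative in $d^2$. Substituting $d^2=2/b-3-2b$ gives
\[
\lambda^2=b^2+3b+3+d^2(b^2+b+7)=14/b-16-12b-4b^2-2b^3 .
\]
Hence \eqref{eq:Ups} becomes \eqref{eq:nustar}, and $\nu=1-b/\lambda$ has positive derivative in $d^2$.

In the expression of $e^{2h}$, the logarithmic derivative in $d$ of the first factor is at least $8$. Using $b\leq1/2$ and $|\partial b/\partial d|\leq1/3$, that of the second factor is less than $3$ in absolute value. So $h$ is an odd analytic bijection from $(-1,1)$ to $\mathbb R$ with positive derivative. The claims on $\nu_\star$ follow.

For $h>0$, the sign of $f$ is constant on each side of the graph of $\nu_\star$. It is positive at $\nu=1$, and negative at the points of $\cS_+$ with $b=1$. This and symmetry give the sign of $d+z$.

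We now show that $\Upsilon$ is a local diffeomorphism at each point of $\cS$ with $d+z=0$. These are the points above $\cC\setminus\{(\nu_c,0)\}$, and they satisfy $b>-1/2$. Take a tangent vector to $\cS$ with $\dot\nu=\dot h=0$. Since $u_c$ is locally Lipschitz, $\dot u_\pm=0$, and \eqref{eq:var} gives $\dot Ys'=\dot sY'$. So $\dot s$ vanishes at $w_{++}$ and $w_{--}$. It also vanishes at $z$, where $s'$ has a double zero and $Y'$ has a simple zero by \eqref{eq:Ysecond}. Differentiating $s'(z)=0$ and using $s''(z)=0$ gives $\dot s'(z)=0$. Thus $\dot s$ has four zeros with multiplicity, and $\dot\pp=0$. It follows that $\dot b=0$ and $\dot Y=0$. Differentiating $Y'(z)=0$ gives $\dot z=0$, and then $\dot d=0$ by \eqref{eq:cuspeq}.

Finally, $h/d$ is analytic and positive on $\cS$ by \eqref{eq:upm}. The relation $f=2-b(3+2b+d^2(1-f/2)^2)$ shows that the derivative of $f$ in $b$ at fixed $d$ is nonzero on $\{f=0\}$. Hence $f/(\nu-\nu_\star(h))$ is analytic and positive near the points considered.
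\end{proof}

\subsection{Asymptotic behaviour of the coefficients}

Let $\mathsf n\in\{1,2\}$ be the number of cusps. Define numbers $D_\eps^{(l)}$ by $D_\eps^{(0)}=0$ and
\begin{equation}\label{eq:Psi}
\Psi_\eps(x)=\sum_{l\geq1}\frac{D_\eps^{(l)}}{l}\,x^{-l}=\frac\eps{\mathsf n}\sum_{z\text{ cusp}}\Big(\frac1{\xi_\eps(x)-z}-\frac1{\eps-z}\Big).
\end{equation}
We have $\xi_\pm(x)=\pm1\mp\gamma\alpha_\pm/(x-m_\pm)+O(x^{-3})$, with $m_\pm=\frac12-\gamma(K\pm a+\alpha_\mp/2)$. With \eqref{eq:cuspeq}, this gives for $\mathsf n=1$
\begin{equation}\label{eq:D12}
D_\pm^{(1)}=\frac\gamma2(1\pm d),\qquad D_\pm^{(2)}=D_\pm^{(1)}-\frac{\gamma^2}4(1-d^2)(3+4b+z^2).
\end{equation}
For $\mathsf n=2$ the same formulas hold with $D^{(1)}_\pm=\gamma/2$.

\begin{prop}\label{prop:asym}
There is a sequence $A_n=Cu_c^{-n}n^{\eta-3}$, with $C>0$ and $0<\eta<1$, such that $[u^n]W_\eps^{(l)}\sim D_\eps^{(l)}A_n$ for all $l\geq1$ and both signs $\eps$. Moreover $0<D_\eps^{(l+1)}\leq D_\eps^{(l)}$.
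\end{prop}

\begin{proof}
Let $u<u_c$, and let dots denote derivatives in $u$. Let $\Omega$ be a local primitive of $\omega$. By \eqref{eq:du}, the first derivative of $Y$ in $u$ at fixed $s$ is $\partial_s\Omega$. The second derivative is therefore $\partial_s(-\omega\dot s/s')$. The rational function $-\omega\dot s/s'$ is regular at $\pm1$ and at $\infty$. At a critical point $w_i$ of $s$, \eqref{eq:var} gives
\begin{equation}\label{eq:sdot}
\dot s(w_i)=-\omega(w_i)/Y'(w_i),
\end{equation}
so this function has a simple pole with residue $r_i=\omega(w_i)^2/(Y'(w_i)s''(w_i))$. Since $\partial_s=-\eps\partial_x$ on sheet $\eps$, we obtain
\[
\sum_{l\geq1}\frac{\partial_u^2W_\eps^{(l)}}{l}\,x^{-l}=\eps\sum_ir_i\Big(\frac1{\xi_\eps(x)-w_i}-\frac1{\eps-w_i}\Big),
\]
where the sum is over the four critical points.

The residues $r_+$ and $r_-$ at $w_+$ and $w_-$ are positive by \eqref{eq:sign}, and $\omega$ does not vanish on $(-1,1)$. As $u\uparrow u_c$, the residue $r_i$ tends to infinity if $w_i$ tends to a cusp, and stays bounded otherwise. When $\mathsf n=2$, we have $h=0$ and $r_+=r_-$. In all cases, $r=r_++r_-$ tends to infinity and
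\begin{equation}\label{eq:r}
\partial_u^2W_\eps^{(l)}/r\longrightarrow D_\eps^{(l)}\qquad\text{as }u\uparrow u_c .
\end{equation}
By \eqref{eq:mono} and \eqref{eq:D12}, the numbers $D_\eps^{(l)}$ are positive and nonincreasing in $l\geq1$.

The function $r$ is algebraic, so it is equivalent to a constant times $(u_c-u)^{-\eta}$ for some $\eta>0$. We have $\eta<1$ because $\partial_uW_\eps^{(l)}$ is bounded. Each $W_\eps^{(l)}$ is algebraic and has a single dominant singularity by Lemma~\ref{lem:aper}. The transfer theorem \cite[Chapter VI]{FS} concludes the proof.
\end{proof}

By Section~\ref{sec:defs}, the triangulations of the sphere with $n$ vertices whose root edge has spins $(\eps,\eps)$ have total weight $(D_\eps^{(2)}+o(1))A_n$. For spins $(\eps,-\eps)$, the weight is $(\nu(D_\eps^{(1)}-D_\eps^{(2)})+o(1))A_n$. By \eqref{eq:D12}, the total weight is equivalent to $D_{\rm tot}A_n$, where
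\begin{equation}\label{eq:Dtot}
D_{\rm tot}=\gamma-\gamma^3b(1-d^2)(3+4b+z^2)=6\Big(\frac{u_+}{1-z}+\frac{u_-}{1+z}\Big)=6u_c|\omega(z)|.
\end{equation}
To check the second equality, note that \eqref{eq:surf} implies $\lambda^2=3(1+z^2-2dz)+b(1-d^2)(3+b+z^2)$. With \eqref{eq:upm}, both sides are then equal to $\gamma^3\big(12(1+z^2-2dz)+3b(1-d^2)(3+z^2)\big)$.

\section{Root spin cluster in the IIPT}\label{sec:IIPT}

\subsection{Finite and infinite clusters}

Define $\delta_k^\eps=\sum_{j\geq1}\binom{k+j-1}{k-1}\nu^{-k-j}D_{-\eps}^{(j)}$. By the computation leading to \eqref{eq:q},
\[
\Phi_\eps(x):=\sum_{k\geq1}\frac{\delta^\eps_k}k\,x^k=\Psi_{-\eps}(\nu-x)-\Psi_{-\eps}(\nu)\qquad\text{for }|x|<\nu-c_{-\eps}.
\]
Set $\kappa_\eps=\mathsf n^{-1}\big(|s''(w_\eps)|/(2\sqrt{R_\eps})\big)^{1/2}$ if $w_\eps$ is a cusp, and $\kappa_\eps=0$ otherwise. Thus $\kappa_\eps>0$ if and only if some cusp has $\eps(d+z)>0$. The following identity is the key step.

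\begin{prop}\label{prop:key}
Fix $\eps$, and drop it from the notation. For $l\geq1$,
\begin{equation}\label{eq:key}
D^{(l)}=\sum_{k\geq1}\delta_k\,\partial_{q_k}W^{(l)}+H^{(l)},\qquad\text{where}\quad H^{(l)}=\kappa\sum_{j\geq1}j\,\br{x^l}_j .
\end{equation}
If $\kappa>0$, then $\inf_lH^{(l)}/D^{(l)}>0$. Moreover
\begin{equation}\label{eq:lin}
D^{(l)}=\sum_{k\geq1}\big(q_kD^{(l+k-2)}+\delta_kW^{(l+k-2)}\big)+2\sum_{i=0}^{l-2}D^{(i)}W^{(l-2-i)}.
\end{equation}
\end{prop}

\begin{proof}
Take $\eps=+$. Let $z$ be a cusp, and let $w_1,w_2,w_3$ be the preimages under $s$ of a point $s_0\neq s(z)$. The logarithmic derivative at $z$ of the cubic $(s(w)-s_0)(w^2-1)$ gives
\[
\sum_{i=1}^3\frac1{z-w_i}=\frac{2z}{z^2-1},
\]
because $s'(z)=0$. The right side does not depend on $s_0$. For $s_0=\nu/2-x$ inside $I_+$, the three preimages are $\xi_+(x\pm i0)$ and $\xi_-(\nu-x)$. Therefore
\begin{equation}\label{eq:trace}
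\Psi_+(x+i0)+\Psi_+(x-i0)=\Phi(x)+\text{constant}\qquad\text{on }(c',c).
\end{equation}

Consider the function $\psi(\zeta)=\Psi_+(x(\zeta))-\kappa/(\zeta-1)$, which is holomorphic for $|\zeta|>1$ and vanishes at infinity. If $w_-<w_+$, it is bounded: by \eqref{eq:zetaw} we have removed the only possible pole on the unit circle. In this case $\Phi$ is analytic on a neighbourhood of $\{|x|\leq c\}$.

If $w_-=w_+=z$, then $\kappa=0$, and $s-s(z)$ has a zero of order exactly three at $z$. So $\psi(\zeta)=O(|\zeta-1|^{-2/3})$ and $\Phi(x)=O((c-x)^{-1/3})$ as $x\uparrow c$. Since $S>0$, we have $c-|x(e^{it})|\geq\mathrm{const}\cdot t^2$ for $|t|\leq\pi$.

In both cases, the Taylor coefficients of $\psi$ are the Fourier coefficients of its boundary values, and the series $\Phi(x(e^{it}))$ converges in $L^1$. The Fourier coefficients of the latter are $\br\Phi_j$, and in particular they are bounded. Since $\frac1{\zeta-1}+\frac1{\zeta^{-1}-1}=-1$, equation \eqref{eq:trace} says that $\psi(\zeta)+\psi(\zeta^{-1})-\Phi(x(\zeta))$ is constant on the unit circle. Comparing coefficients gives
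\[
\Psi_+(x(\zeta))=\sum_{j\geq1}\big(\br\Phi_j+\kappa\big)\zeta^{-j}.
\]
By Lagrange inversion, the coefficient of $x^{-l}$ in $\zeta^{-j}$ is $\frac jl\br{x^l}_j$. Hence $D^{(l)}=\sum_j(\br\Phi_j+\kappa)\,j\br{x^l}_j$. By \eqref{eq:cyl}, this is \eqref{eq:key}. It also gives $H^{(l)}/D^{(l)}\geq\kappa/(\kappa+\sup_j\br\Phi_j)$.

Differentiating \eqref{eq:Tutte} with respect to the $q_k$, where all terms are nonnegative, shows that $\sum_k\delta_k\partial_{q_k}W^{(l)}$ satisfies \eqref{eq:lin}. It remains to prove that $H^{(l)}$, with $H^{(0)}=0$, satisfies \eqref{eq:lin} without the terms $\delta_k$. We may assume $\kappa>0$. Then $\Lambda=1$ by \eqref{eq:sign}, and $U$ is analytic on a disk of radius larger than $c$. We have
\[
H(x):=\sum_lH^{(l)}x^{-l-1}=-\partial_x\frac\kappa{\zeta-1}=\frac{\kappa}{\sqrt R\,(\zeta-2+\zeta^{-1})(\zeta-\zeta^{-1})}.
\]
This function and $x-U-2W=W(x(\zeta^{-1}))-W(x(\zeta))$ are both odd under $\zeta\mapsto\zeta^{-1}$. The second one vanishes at $\zeta=-1$, and vanishes to order at least three at $\zeta=1$ by \eqref{eq:edge}. So $(x-U-2W)H$ is a holomorphic function of $x$ on a disk of radius larger than $c$. The vanishing of its coefficient of $x^{-l}$ is the required equation.
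\end{proof}

\subsection{Local convergence}

We explore a disk by lazy peeling, revealing each necklace in one step, as in \cite{Budd,BuddOn}. The explored map has simple, vertex-disjoint holes with monochromatic boundaries. When we peel an edge of a hole of type $(\eps,l)$, one of three things happens.
\begin{itemize}
\item We find a monochromatic triangle, and the perimeter becomes $l+1$.
\item We find a necklace with side lengths $k$ and $j$. The perimeter becomes $l+k-2$, and a hole of type $(-\eps,j)$ is created.
\item The edge is glued to another edge of the hole, which splits into holes of perimeters $i$ and $l-2-i$.
\end{itemize}
A hole of perimeter $0$ is just a vertex. These events correspond to the terms of \eqref{eq:Tutte}. We always peel the edge that follows the oldest vertex still on a hole. Ties are broken deterministically, and merged vertices keep the older age.

Let $\mathfrak e$ be a possible outcome of a fixed number of steps, with holes of types $(\eps_i,l_i)$. Its probability under $\PP_n^{(\eps,l)}$ is $[u^n]\big(\mathrm{wt}(\mathfrak e)\prod_iW_{\eps_i}^{(l_i)}\big)/[u^n]W_\eps^{(l)}$, where $\mathrm{wt}(\mathfrak e)$ is the weight of its bichromatic triangles and of its vertices not on holes. By Proposition~\ref{prop:asym} and the usual convolution estimate for summable power law sequences, this converges to
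\begin{equation}\label{eq:limit}
\frac{\mathrm{wt}(\mathfrak e)}{D_\eps^{(l)}}\sum_iD_{\eps_i}^{(l_i)}\prod_{i'\neq i}W_{\eps_{i'}}^{(l_{i'})}.
\end{equation}
By \eqref{eq:Tutte} and \eqref{eq:lin}, these limits are the laws of an exploration in which exactly one hole is marked. The marked hole evolves according to the terms of \eqref{eq:lin}, and never disappears. The other holes evolve according to the terms of \eqref{eq:Tutte}, so they end up filled with independent finite disks.

If the oldest vertex is on a hole of type $(\eps,l)$ with $l\geq3$, its two edges on the hole are glued together at the next step with probability $u_\eps W_\eps^{(l-2)}/W_\eps^{(l)}$ or $u_\eps D_\eps^{(l-2)}/D_\eps^{(l)}$. Both are at least $u_\eps$. If $l\leq2$, the perimeter reaches $3$ within two steps with probability bounded below. So every vertex leaves the holes after finitely many steps, and every ball around the root is revealed in finite time, almost surely.

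It follows that $\PP_n^{(\eps,l)}$ converges locally to a law $\PP_\infty^{(\eps,l)}$ on infinite triangulations. The limit is one-ended because only the marked hole has an infinite filling, and all its necklaces are finite. By Section~\ref{sec:defs}, $\PP_n$ is obtained from the laws $\PP_n^{(\pm,1)}$ by a mixture with convergent weights, a bounded local reweighting and a local change at the root. So $\PP_n$ converges as well, and almost sure properties of clusters transfer from $\PP_\infty^{(\pm,1)}$ to $\PP_\infty$. For $h\neq0$, \eqref{eq:D12} and \eqref{eq:Dtot} give
\begin{equation}\label{eq:M}
M=\frac{D_+^{(2)}-D_-^{(2)}}{D_{\rm tot}}=\frac{\gamma d}{D_{\rm tot}}.
\end{equation}

\subsection{Percolation probability (proof of Theorems \ref{th:phase} and \ref{th:formula})}\label{sec:perco}

Specify a finite boundary cluster together with the necklaces in its faces. This is a local event, and its limiting probability is again given by \eqref{eq:limit}. Conditionally on it, exactly one of the disks inside the necklaces is infinite, and given its type $(-\eps,j)$ it has law $\PP_\infty^{(-\eps,j)}$. Summing over these countably many events and using \eqref{eq:key}, we get
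\begin{equation}\label{eq:HD}
\PP_\infty^{(\eps,l)}(|V(\mathfrak C)|=\infty)=1-\frac1{D_\eps^{(l)}}\sum_k\delta_k^\eps\,\partial_{q_k}W_\eps^{(l)}=\frac{H_\eps^{(l)}}{D_\eps^{(l)}}.
\end{equation}

As long as the boundary cluster is finite, we move to the infinite disk that it leaves, whose boundary has the opposite spin. If $\kappa_+=\kappa_-=0$, this goes on forever. The successive disks move away from the root, and each of them contains any infinite cluster, so there is none.

If $\kappa_\eps>0$, then at each visit to a disk of spin $\eps$ the boundary cluster is infinite with conditional probability bounded below, by Proposition~\ref{prop:key}. So we almost surely find an infinite cluster, and its spin $\eps'$ satisfies $\kappa_{\eps'}>0$. Its faces are bounded by finite necklaces, so by one-endedness they contain finite disks. The infinite cluster is therefore unique.

By Propositions~\ref{prop:surface} and~\ref{prop:lines}, both $\kappa_\pm$ vanish on $\cC$, and both are positive when $h=0$ and $\nu>\nu_c$. In the remaining cases, $\kappa_\eps>0$ exactly when $\eps h(\nu-\nu_\star(h))>0$. This proves Theorem~\ref{th:phase}.

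We now compute $\theta_+=H_+^{(2)}/D_+^{(2)}$ when $z=w_+$ is a cusp. By \eqref{eq:cuspeq}, $s(z)=\gamma(a+2z-d)$. Hence
\[
\sqrt{R_+}=\tfrac14\big(s(w_{++})-s(z)\big)=\gamma L,\qquad c_+=\tfrac\nu2-s(z)=\gamma\big(\lambda-b-z+(1+b)d\big),
\]
and
\begin{equation}\label{eq:kappa}
\kappa_+=\frac1{\mathsf n}\sqrt{\frac{d+z}{L(1-z^2)}},\qquad H_+^{(2)}=2\kappa_+\sqrt{R_+}\,\big(c_+-\sqrt{R_+}\big).
\end{equation}
Dividing by \eqref{eq:D12} gives \eqref{eq:theta} for $\mathsf n=1$. For $\mathsf n=2$ it gives \eqref{eq:theta0}, since then $3+4b+z^2=1-z^2$. In that case $s(w)=\gamma(w+2\alpha_+w/(w^2-1))$ has critical points $\pm z$ and $\pm\sqrt{(3-z^2)/(1+z^2)}$, at which $s(w)=2\gamma w^3/(1+w^2)$. This gives the stated value of $L$, and Theorem~\ref{th:formula} is proved.\qed

\begin{rema}\label{rem:Bernoulli}
For $\nu=1$ the spins are independent, and positive with probability $p=(1+d)/2$. Then $b=z=0$, $\lambda=\sqrt3$ and $L=\cos^3(\frac23\arccos\sqrt p)$, so that for $p\geq1/2$
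\[
\theta_+=\frac{2\sqrt{(2p-1)L}\,\big(\sqrt3-L+2p-1\big)}{p\,\big(2\sqrt3-3(1-p)\big)}.
\]
The formula printed in the arXiv version of \cite[Theorem 1]{Men} has $p(2p-1)$ in place of our term $(2p-1)^{3/2}\sqrt L$. The two expressions agree to leading order as $p\downarrow1/2$, but not identically. We do not use that formula.
\end{rema}

\subsection{Critical exponents (proof of Theorem \ref{th:expo})}

By \eqref{eq:kappa}, near a point of $\cS$ with $d+z=0$, the probability $\theta_+$ is the product of $(d+z)_+^{1/2}$ and a positive continuous function. Part (i) then follows from Proposition~\ref{prop:lines}. The exponent $3/2$ comes from $\nu_\star(h)-\nu_\star(0)\sim\frac12\nu''_\star(0)h^2$.

For (ii), Propositions~\ref{prop:cusp} and~\ref{prop:surface} show that $(b,d,z)\to(-\frac12,0,0)$, with $z>0$ and $\mu>0$. We have $b=(\mu-1-z^2)/2$, and $d\sim2z$ by \eqref{eq:surf}. Therefore $\lambda^2=\frac74+\mu-\frac{11}2z^2+o(\mu+z^2)$, and $u_\pm\sim\frac58\gamma^3$. From $\nu=1-b/\lambda$ and \eqref{eq:upm} we get
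\begin{equation}\label{eq:eos}
\tau=2z^2-\mu+o(\mu+z^2),\qquad h\sim\tfrac{12}5\,z\mu^2 .
\end{equation}
Since $\lambda\to\sqrt7/2$ and $L\to3\sqrt3/8$, formulas \eqref{eq:theta} and \eqref{eq:M} give $\theta_+\sim C_0\sqrt z$ and $M\sim\frac{14}{15}d\sim\frac{28}{15}z$.

It remains to show that $z\sim y$. Put $t=\sqrt{\mu+z^2}$, and pass to a subsequence along which $(z/t,\mu/t^2)\to(z_0,\mu_0)$. The root $y(\tau,h)$ is continuous on $\{h\geq0\}$, and $y(\tau/t^2,h/t^5)=y(\tau,h)/t$. So \eqref{eq:eos} gives $y/t\to z_0$, which is enough if $z_0>0$. If $z_0=0$, then $\mu\sim-\tau\sim t^2$ and $y=o(t)$. In that case $h$ is equivalent to both $\frac{12}5yt^4$ and $\frac{12}5zt^4$, and again $z\sim y$.

In zero field $\mu=0$ and $\tau\sim2z^2$, and \eqref{eq:theta0} gives $\theta_+\sim\frac12C_0\sqrt z$.\qed

\subsection{Volume distribution (proof of Theorem \ref{th:tail})}

By symmetry we consider the spin $+$, and we drop the index. Here $w_-=w_+=z$, and $Y''(z)\neq0$ by \eqref{eq:Ysecond}. On sheet $+$ we have $W(x(\zeta))-W(c)=O(|\zeta-1|^{4/3})$, so $\Lambda=1$ by \eqref{eq:edge}.

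As $x\uparrow c$, the difference $z-\xi_-(\nu-x)$ is equivalent to a positive constant times $(c-x)^{1/3}$. By \eqref{eq:Psi}, \eqref{eq:q} and \eqref{eq:param}, each of the functions $f\in\{\Phi,U'\}$ is therefore analytic on $[-c,c)$ and satisfies
\[
f(x)\sim C_f\,(c-x)^{-1/3},\qquad f'(x)=O\big((c-x)^{-4/3}\big),\qquad C_f>0 .
\]

Keep the weights $q_k$ fixed and replace the vertex weight by $gu_+$, with $g<1$. We indicate the corresponding quantities by an index $g$, and put $\Delta=c-c_g$, which tends to $0$ as $g\uparrow1$. By monotonicity, $|x(e^{it})-x_g(e^{it})|\leq\Delta$. So the difference $f(x(e^{it}))-f(x_g(e^{it}))$ is $O(\min(|t|^{-2/3},\Delta|t|^{-8/3}))$. Substituting $t=\sqrt\Delta\,t'$ in the Fourier integral, dominated convergence gives, for each fixed $j$,
\begin{equation}\label{eq:sixth}
\br f_j-\br f_{j,g}\sim\Delta^{1/6}\,\frac{C_f}\pi\int_0^\infty\Big((\sqrt R\,t^2)^{-1/3}-(1+\sqrt R\,t^2)^{-1/3}\Big)\mathrm dt .
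\end{equation}
The integral is finite and positive.

With $f=U'$, this shows that $1-\Lambda_g\sim C_1\Delta^{1/6}$. Integrating \eqref{eq:dv} gives $1-g\sim C_2\Delta^{7/6}$. The summation leading to \eqref{eq:HD}, together with \eqref{eq:cyl}, gives
\[
\EE_\infty^{(+,2)}\big[g^{|V(\mathfrak C)|}\big]=\frac1{D^{(2)}}\sum_{j=1}^2j\,\br\Phi_{j,g}\br{x^2}_{j,g}.
\]
Since $\br{x^2}_j-\br{x^2}_{j,g}=O(\Delta)$, equation \eqref{eq:sixth} with $f=\Phi$ yields
\[
1-\EE_\infty^{(+,2)}\big[g^{|V(\mathfrak C)|}\big]\sim C_3\Delta^{1/6}\sim C_4(1-g)^{1/7},
\]
where all the constants are positive. Karamata's Tauberian theorem \cite[Theorem VI.13]{FS}, applied to the monotone sequence of tail probabilities, concludes the proof.\qed

\section{Largest cluster in finite triangulations (proof of Theorem \ref{th:giant})}\label{sec:giant}

A cluster with at least $tn$ vertices contains the root edge with conditional probability at least $t/3+o(1)$. By local convergence, if $\kappa_\eps=0$, the largest cluster of spin $\eps$ has $o(n)$ vertices in probability. This settles the case of $\cC$. By symmetry we may now assume that $\kappa_+>0$. We drop the index $+$, and we put $z=w_+$ and $\kappa_0=\mathsf n\kappa$. By \eqref{eq:kappa}, the density in the theorem is $\rho=e^h\kappa_0/|\omega(z)|$.

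\paragraph{Size of the boundary cluster.}
Let $N$ be the number of vertices of the boundary cluster in a disk of type $(+,l)$. The series counting disks with a factor $N$ or $N(N-1)$ are $u_+\partial_vW^{(l)}$ and $u_+^2\partial_v^2W^{(l)}$, where the $q_k$ are kept fixed when differentiating in $v$. By \eqref{eq:cyl}, $\partial_vW^{(l)}=\br{x^l}_0$ is a polynomial in $c$ and $c'$. At $u_c$, its partial derivative in $c$ is
\[
\frac l2\big(\br{x^{l-1}}_0+\br{x^{l-1}}_1\big)=\frac{H^{(l)}}{2\kappa\sqrt R}.
\]
By \eqref{eq:sdot}, \eqref{eq:dv} and \eqref{eq:sign}, the derivatives $\partial_uc'$ and $\partial_vc'$ stay bounded as $u\uparrow u_c$, while
\begin{equation}\label{eq:duc}
\partial_uc=\frac{\omega(w_+)}{Y'(w_+)}\sim\frac{2\sqrt R\,\kappa_0^2}{\mathsf n\,|\omega(z)|}\,r,\qquad\partial_vc\sim\frac{\kappa_0}{|\omega(z)|}\,\partial_uc .
\end{equation}
Therefore
\[
\partial_u\big(\partial_vW^{(l)}\big)\sim H^{(l)}\frac{\kappa_0}{|\omega(z)|}\,r,\qquad\partial_v^2W^{(l)}\sim H^{(l)}\frac{\kappa_0^2}{\omega(z)^2}\,r .
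\]
These functions of $u$ are algebraic, and Lemma~\ref{lem:aper} applies to them. Comparing with \eqref{eq:r} and using the transfer theorem, we obtain, with $p_l=H^{(l)}/D^{(l)}$,
\[
\EE_n^{(+,l)}[N]\sim p_l\,\rho\,n,\qquad\EE_n^{(+,l)}[N^2]\sim p_l\,\rho^2n^2 .
\]
For fixed $m$, it follows that
\[
\EE_n^{(+,l)}\big[(N/n-\rho)^2\,\mathbf 1_{N>m}\big]\longrightarrow\rho^2\big(\PP_\infty^{(+,l)}(N>m)-p_l\big),
\]
and the right side tends to $0$ as $m\to\infty$ by \eqref{eq:HD}. So $N/n$ converges in law to a variable equal to $\rho$ with probability $p_l$, and to $0$ otherwise.

\paragraph{Existence of a giant cluster.}
By Section~\ref{sec:perco}, under $\PP_\infty^{(\pm,1)}$ the infinite cluster is the boundary cluster of the disk that remains after removing a finite configuration $\mathfrak e$ of clusters, necklaces and finite disks. For each $\mathfrak e$, its probability under $\PP_n^{(\pm,1)}$ converges to its probability in the limit. Conditionally on $\mathfrak e$, the remaining disk has law $\PP_{n-O(1)}^{(\eps,j)}$, where $(\eps,j)$ is determined by $\mathfrak e$. We apply the previous paragraph to this disk, and sum over a large finite family of configurations; the corresponding events are disjoint for large $n$. This shows that, with probability tending to one under $\PP_n$, some cluster has $(\rho+o(1))n$ vertices.

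\paragraph{Uniqueness.}
Let $X$ be the sum of $|V(\mathfrak c)|(|V(\mathfrak c)|-1)$ over the clusters $\mathfrak c$ of spin $+$. A triangulation with $n$ vertices has $6(n-2)$ oriented edges. Rerooting it inside $\mathfrak c$ and using the last statement of Proposition~\ref{prop:Bol}, we get
\[
\EE_n[X]\sim\frac{6n}{D_{\rm tot}A_n}\,[u^n]\big(u_+^2\log(R/u_+)\big).
\]
The series $\log(R/u_+)$ has nonnegative coefficients and converges at $u_c$, so $R/u_+$ has no zero on the closed disk of radius $u_c$. Since $2R=\br{x^2}_0-\br x_0^2$, Lemma~\ref{lem:aper} shows that $u_c$ is the only dominant singularity of this series. Its derivative is algebraic, and by \eqref{eq:duc} it is equivalent to $\partial_uc/(2\sqrt R)\sim\kappa_0^2\,r/(\mathsf n|\omega(z)|)$. The transfer theorem and \eqref{eq:Dtot} give
\[
\EE_n[X]\sim\frac{6u_c|\omega(z)|}{D_{\rm tot}}\,\frac{\rho^2n^2}{\mathsf n}=\frac{\rho^2n^2}{\mathsf n}.
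\]
If $\mathsf n=1$, the clusters of spin $-$ are all of size $o(n)$. If $\mathsf n=2$, they contribute the same expectation by symmetry. In both cases, the sum of $|V(\mathfrak c)|^2$ over the clusters whose spin $\eps$ has $\kappa_\eps>0$ has expectation $(\rho^2+o(1))n^2$. The giant cluster found above already accounts for this amount, so all the other clusters have $o(n)$ vertices in probability.\qed

\begin{thebibliography}{99}

\bibitem{AM} M.~Albenque and L.~M\'enard. Geometric properties of spin clusters in random triangulations coupled with an Ising model. arXiv:2201.11922, 2022.

\bibitem{AMS} M.~Albenque, L.~M\'enard and G.~Schaeffer. Local convergence of large random triangulations coupled with an Ising model. \emph{Trans. Amer. Math. Soc.}, 374:175--217, 2021.

\bibitem{Angel} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.}, 13:935--974, 2003.

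\bibitem{AS} O.~Angel and O.~Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.}, 241:191--213, 2003.

\bibitem{BBM} O.~Bernardi and M.~Bousquet-M\'elou. Counting colored planar maps: algebraicity results. \emph{J. Combin. Theory Ser. B}, 101:315--377, 2011.

\bibitem{BCM} O.~Bernardi, N.~Curien and G.~Miermont. A Boltzmann approach to percolation on random triangulations. \emph{Canad. J. Math.}, 71:1--43, 2019.

\bibitem{BGS} M.~Bertola, M.~Gekhtman and J.~Szmigielski. The Cauchy two-matrix model. arXiv:0804.0873, 2008.

\bibitem{BBGc} G.~Borot, J.~Bouttier and E.~Guitter. Loop models on random maps via nested loops: case of domain symmetry breaking and application to the Potts model. \emph{J. Phys. A}, 45:494017, 2012.

\bibitem{BBGb} G.~Borot, J.~Bouttier and E.~Guitter. More on the $O(n)$ model on random maps via nested loops: loops with bending energy. \emph{J. Phys. A}, 45:275206, 2012.

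\bibitem{BK} D.~Boulatov and V.~Kazakov. The Ising model on a random planar lattice: the structure of the phase transition and the exact critical exponents. \emph{Phys. Lett. B}, 186:379--384, 1987.

\bibitem{BDG} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.}, 11:R69, 2004.

\bibitem{Budd} T.~Budd. The peeling process of infinite Boltzmann planar maps. \emph{Electron. J. Combin.}, 23:P1.28, 2016.

\bibitem{BuddOn} T.~Budd. The peeling process on random planar maps coupled to an $O(n)$ loop model (with an appendix by L.~Chen). arXiv:1809.02012, 2018.

\bibitem{CT} L.~Chen and J.~Turunen. Critical Ising model on random triangulations of the disk: enumeration and local limits. \emph{Comm. Math. Phys.}, 374:1577--1643, 2020.

\bibitem{DHL} M.~Duits, N.~Hayford and S.-Y.~Lee. The Ising model coupled to 2D gravity: genus zero partition function. arXiv:2405.03259, 2024.

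\bibitem{Eyn} B.~Eynard. \emph{Counting Surfaces}. Progress in Mathematical Physics 70, Birkh\"auser, 2016.

\bibitem{EO} B.~Eynard and N.~Orantin. Algebraic methods in random matrices and enumerative geometry. arXiv:0811.3531, 2008.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Kos} I.~K.~Kostov. Gauge invariant matrix model for the $\hat A$-$\hat D$-$\hat E$ closed strings. \emph{Phys. Lett. B}, 297:74--81, 1992.

\bibitem{Men} L.~M\'enard. Percolation probability and critical exponents for site percolation on the UIPT. \emph{Canad. J. Math.}, published online 2022. arXiv:2201.11920.

\bibitem{Mie} G.~Miermont. An invariance principle for random planar maps. \emph{Discrete Math. Theor. Comput. Sci. Proc.}, 2006.

\bibitem{Tok} N.~Tokka. Ising model with external magnetic field on random planar maps: critical exponents. arXiv:2511.03688, 2025.

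\end{thebibliography}
\end{document}
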